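# A short proof of Ornstein–Zernike asymptotics for finite connections in highly supercritical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campanino and Gianfelice proved that, for bond percolation on $\mathbb Z^d$ with $d\ge3$ and $p$ close to $1$, the finite connection function has Ornstein–Zernike asymptotics in every direction, with an analytic amplitude and an analytic, positively curved equi-decay surface. We give a short, self-contained proof. We slice the cluster by the hyperplanes $x_1+\dots+x_d=k$. Each layer it crosses contains at least $2d-2$ of its exterior boundary edges, and at least $2d-1$ unless the cluster meets that layer in a single edge. Together with the Peierls bound, this reduces the mass gap, for a whole orthant of directions at once, to the convergence of one elementary series.

## 1. Introduction

Consider Bernoulli bond percolation on $\mathbb Z^d$, with each edge open with probability $p=1-q$. Let $\mathcal C$ be the vertex set of the open cluster of the origin, and let
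$$G(x)=\mathbb P_p\big(x\in\mathcal C,\ |\mathcal C|<\infty\big).$$
Write $|x|$ for the Euclidean norm and $|x|_1$ for the $\ell^1$ norm.

**Theorem.** *Let $d\ge3$ and $1-(10d)^{-8d}\le p<1$. There are a norm $\tau$ on $\mathbb R^d$ and a positive real-analytic function $\Phi$ on $\mathbb S^{d-1}$ with the following properties.*

*(i) Uniformly in $x\in\mathbb Z^d$ as $|x|\to\infty$,*
$$G(x)=\frac{\Phi(x/|x|)}{(2\pi|x|)^{(d-1)/2}}\,e^{-\tau(x)}\,(1+o(1)).$$

*(ii) The equi-decay surface $\{\tau=1\}$ is real-analytic and strictly convex, and its Gaussian curvature is bounded below by a positive constant.*

These are Theorems 1 and 2 of Campanino and Gianfelice [5], with an explicit (unoptimised) threshold for $p$.

### Previous results

For $p$ near $1$, Braga, Procacci and Sanchis [3] obtained the asymptotics along the coordinate axes by a cluster expansion. Campanino and Gianfelice [5] treated all directions by adapting the subcritical theory of [4, 8]. They later extended the result to the random-cluster model [6] and simplified the renewal theorem used in the last step [7]. For $d=2$ the power of $|x|$ is different [9].

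Two recent papers cover every $p\in(p_c,1)$ for $d\ge3$. Aoun and Khettabi [1] prove (i) with a continuous amplitude, by combining coarse-graining with the renewal estimates of [11]. Fribergh and Hammond [12] also obtain analyticity and strict convexity, through a long analysis of an iterated resampling of the cluster. Our method does not reach that range of $p$. For the theorem above, the simplest earlier proof we know is that of [5, 7].

### What is new

The contribution is the proof, and in particular Lemma 1 and its use in Proposition 4. The argument compares with [5] as follows.

| Step | In [5] | Here |
|---|---|---|
| Cost of a long cluster | Limits of minimal surface areas, with and without a slab constraint, and a proof that they agree | A double count in one layer |
| Renewal points | A definition for each direction | One height function for a whole orthant |
| Mass gap | Coarse-graining into slabs, counting crossings, and local modification of configurations | One explicit series |
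| Decay rate | Supermultiplicativity | The support function of a convergence domain |
| Prefactor | A local limit theorem and large deviation bounds | One Fourier formula and dominated convergence |

We use no correlation inequality and quote no result from percolation or renewal theory.

Several ingredients are borrowed, although we prove all that we need.

- The scheme of irreducible pieces and exponential tilting is classical [4, 8]. The principle that a nearly minimal boundary leads to renewal points underlies [5].
- Our cut points are the renewal points of [11, 12] for the diagonal direction, and we define $\tau$ as in [12].
- Lemma 3 is the usual Peierls bound, proved by the parity argument of Timár [15]; see also [2].
- Lemma 5 is a renewal theorem of Doney's type [10]. The continuous-time representation in its proof is a standard tool for lattice Green functions [14]. See [13] for general results on such convolution equations.

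### Notation

Let $e_1,\dots,e_d$ be the standard basis and let $\mathbf 1=e_1+\dots+e_d$. A *sign change* is a map $x\mapsto(\pm x_1,\dots,\pm x_d)$. For $f:\mathbb Z^d\to[0,\infty]$, put
$$\hat f(z)=\sum_x f(x)e^{z\cdot x}.$$
If $\hat f$ is finite on an open set $U\subset\mathbb R^d$, then it is holomorphic on $U+i\mathbb R^d$.

## 2. The boundary of a cluster

An *animal* is a finite, nonempty, connected set $S\subset\mathbb Z^d$. Its *exterior boundary* $\partial S$ is the set of edges joining $S$ to the infinite component of $\mathbb Z^d\setminus S$. If $\mathcal C=S$, then every edge of $\partial S$ is closed.

The *height* of $x$ is $h(x)=\mathbf 1\cdot x$. *Level* $k$ is the set $\{h=k\}$, and *layer* $k$ is the subgraph induced by levels $k$ and $k+1$. Every edge joins two consecutive levels, so it lies in exactly one layer. A *cut point* of $S$ is a vertex of $S$ that is the only vertex of $S$ in its level.

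**Lemma 1.** *Let $S$ be an animal that meets levels $k$ and $k+1$. Then layer $k$ contains at least $2d-2$ edges of $\partial S$. If $S$ has three or more vertices in this layer, then the layer contains at least $2d-1$ edges of $\partial S$.*

*Proof.* Each lattice plane $z+\mathbb Ze_i+\mathbb Ze_j$, $i\ne j$, meets the layer in a doubly infinite staircase path, which we call a *zigzag*. Each vertex of the layer lies on $\binom d2$ zigzags, and each edge lies on $d-1$.

A zigzag that meets $S$ contains at least two edges of $\partial S$: the one before its first visit to $S$ and the one after its last. So if $N$ zigzags meet $S$, the layer contains at least $2N/(d-1)$ edges of $\partial S$.

Since $S$ is connected, it contains both ends of some edge of the layer. After permuting coordinates, call them $y$ and $y+e_1$. The number of zigzags through at least one of these two vertices is
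$$2\binom d2-(d-1)=(d-1)^2 .$$
This proves the first claim.

Suppose that $z$ is a third vertex of $S$ in the layer. The line $y+\mathbb Ze_1$ meets the layer only in $y$ and $y+e_1$, so $z_l\ne y_l$ for some $l\ne1$. Since $d\ge3$, we can choose $j\notin\{1,l\}$. The zigzag in the plane $z+\mathbb Ze_1+\mathbb Ze_j$ has constant $l$-th coordinate, so it contains $z$ but neither $y$ nor $y+e_1$. Hence $N>(d-1)^2$, and the layer contains more than $2d-2$ edges of $\partial S$. ∎

This is the only essential use of $d\ge3$. For $d=2$ a layer is a single zigzag, and the second claim is false.

**Corollary 2.** *Let $S$ be an animal containing $0$ and $x$. Then*
$$|\partial S|\ge(2d-2)\,|x|_1. \tag{1}$$
*If $S$ has no cut point $v$ with $0<h(v)<h(x)$, then also*
$$|\partial S|\ge(2d-1)\,h(x). \tag{2}$$

*Proof.* For (1), apply a sign change so that $h(x)=|x|_1$, and sum the first bound of Lemma 1 over the layers $0,\dots,h(x)-1$.

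For (2), suppose first that $h(x)\ge2$. Then $S$ has at least three vertices in each of the layers $0,\dots,h(x)-1$, and we sum the second bound. If $h(x)\le1$, note that $|\partial S|\ge2d$, since each coordinate half-axis contains an edge of $\partial S$. ∎

In particular, by (1), an animal $S\ni0$ with $|\partial S|=n$ has at most $(2n+1)^d$ vertices.

**Lemma 3 (Peierls bound).** $\ \mathbb P_p(|\mathcal C|<\infty,\ |\partial\mathcal C|=n)\le(72d^2q)^n$.

*Proof.* Call two edges *neighbours* if they lie on a common unit square. Each edge has fewer than $6d$ neighbours. We first show that $\partial S$ is connected under this relation, for every animal $S$.

Let $O$ be the infinite component of $\mathbb Z^d\setminus S$. Then $\partial S$ consists of the edges with exactly one end in $O$, so it contains an even number of edges of each unit square. The same therefore holds for each component $\Gamma$ of $\partial S$. Every cycle of $\mathbb Z^d$ is a sum modulo $2$ of unit squares, so $\Gamma$ contains an even number of edges of every cycle. But $S$ and $O$ are connected, so any two edges of $\partial S$ lie on a cycle that contains no other edge of $\partial S$. Hence $\Gamma=\partial S$.

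Now let $0\in S$ and $|\partial S|=n$. Let $k$ be the largest integer with $ke_1\in S$. Then $\{ke_1,(k+1)e_1\}\in\partial S$, and $0\le k<n$ by (1). Going around a spanning tree, we can trace out $\partial S$ from this edge in $2(n-1)$ steps between neighbours. So there are at most $n(6d)^{2n}\le(72d^2)^n$ possible sets $\partial S$. Each is closed with probability $q^n$. ∎

## 3. The renewal equation and the mass gap

For an animal $S$, let $E(S)$ be the set of edges with both ends in $S$, and let $\kappa(S)$ be the probability that the open edges of $E(S)$ connect $S$. Define the translation-invariant weight
$$w(S)=q^{\,2d(|S|-1)-2|E(S)|}\,\kappa(S).$$
There are $2d|S|-2|E(S)|$ edges with exactly one end in $S$. Hence $\mathbb P_p(\mathcal C=S)=q^{2d}w(S)$ whenever $0\in S$.

Let $v$ be a cut point of $S$, and put $S^-=S\cap\{h\le h(v)\}$ and $S^+=S\cap\{h\ge h(v)\}$. These sets share only $v$, and $E(S)$ is the disjoint union of $E(S^-)$ and $E(S^+)$. Hence both are animals, $\kappa(S)=\kappa(S^-)\kappa(S^+)$, and
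$$w(S)=w(S^-)\,w(S^+). \tag{3}$$

For an animal $S\ni0,x$, let $\operatorname{Cut}(S,x)$ be the set of its cut points $v$ with $0\le h(v)\le h(x)$. Define four functions of $x$ by summing $w(S)$ over the animals $S\ni0,x$ that satisfy the stated condition:

- $D(x)$: $\operatorname{Cut}(S,x)=\varnothing$;
- $A(x)$: $\operatorname{Cut}(S,x)=\{x\}$ and $S\subset\{h\le h(x)\}$;
- $B(x)$: $\operatorname{Cut}(S,x)=\{0\}$ and $S\subset\{h\ge0\}$;
- $F(x)$: $x\ne0$, $\operatorname{Cut}(S,x)=\{0,x\}$ and $S\subset\{0\le h\le h(x)\}$.

If $\operatorname{Cut}(S,x)$ has $j+1\ge1$ elements, split $S$ at all of them. Up to translations, this gives one piece of type $A$, then $j$ pieces of type $F$, then one piece of type $B$. Conversely, any such sequence of pieces, placed end to end, gives a pair $(S,x)$ for which $\operatorname{Cut}(S,x)$ is exactly the set of junctions. So (3) gives
$$G=R+\sum_{j\ge0}W*F^{*j},\qquad\text{where } R=q^{2d}D,\quad W=q^{2d}A*B. \tag{4}$$
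Here $*$ is convolution on $\mathbb Z^d$, and $F^{*0}=\delta_0$. The definitions also give
$$W(0)>0,\qquad F(e_i)=pq^{2d-2},\qquad F(y)=0\ \text{ unless } h(y)\ge1. \tag{5}$$

Set
$$T=(2d-2)\log(1/q),\qquad U=(-1,T+1)^d.$$

**Proposition 4 (mass gap).** *The series $\hat R$, $\hat W$ and $\hat F$ are finite on $U$.*

*Proof.* Let $(S,x)$ contribute to $D$, $A$, $B$ or $F$, and let $n=|\partial S|$. Both (1) and (2) apply to this pair. Each coordinate of $t\in U$ is within $T/2+1$ of $T/2$, so
$$
\begin{aligned}
t\cdot x&\le\frac T2\,h(x)+\Big(\frac T2+1\Big)|x|_1\\
&\le\frac T2\cdot\frac n{2d-1}+\Big(\frac T2+1\Big)\frac n{2d-2}
\ \le\ n\Big[\Big(1-\frac1{4d-2}\Big)\log\frac1q+\frac14\Big].
\end{aligned}
$$
Given $S$, there are at most $(2n+1)^d$ choices of $x$. By Lemma 3, each of $\hat D(t),\hat A(t),\hat B(t),\hat F(t)$ is therefore at most
$$q^{-2d}\sum_{n\ge1}(2n+1)^d\Big(72\,e^{1/4}d^2\,q^{1/(4d-2)}\Big)^n.$$
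This is finite, because $q^{1/(4d-2)}\le(10d)^{-2}$ and $72e^{1/4}<100$. ∎

For $t\in U$, let $m(t)$ and $H(t)$ be the gradient and the Hessian of $\hat F$:
$$m(t)=\sum_yF(y)e^{t\cdot y}\,y,\qquad H(t)=\sum_yF(y)e^{t\cdot y}\,yy^{\mathsf T}.$$
By (5), for every $t\in U$,
$$\hat W(t)>0,\qquad \mathbf 1\cdot m(t)\ge\hat F(t)>0,\qquad H(t)\text{ is positive definite}. \tag{6}$$

## 4. The norm $\tau$ and the proof of (ii)

Define
$$\mathcal K=\{t\in\mathbb R^d:\hat G(t)<\infty\},\qquad \tau(x)=\sup_{t\in\mathcal K}t\cdot x.$$
The set $\mathcal K$ is convex and invariant under sign changes. It contains $0$, since Lemma 3 gives $\hat G(0)\le\sum_n(2n+1)^d(72d^2q)^n<\infty$. By (4), we have $\hat G=\hat R+\hat W\sum_j\hat F^j$. So Proposition 4 gives
$$\mathcal K\cap U=\{t\in U:\hat F(t)<1\}. \tag{7}$$

**Up to symmetry, (7) describes all of $\mathcal K$.** At the point $(T+\log2)e_i\in U$ we have $\hat F\ge2p>1$ by (5), so this point is not in $\mathcal K$. If $t\in\mathcal K$, then convexity and symmetry give $\prod_i[-|t_i|,|t_i|]\subset\mathcal K$. Hence $|t_i|<T+\log2$ for every $i$. Since $\log 2<1$,
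$$\text{every point of }\overline{\mathcal K}\text{ is mapped into }U\text{ by some sign change.} \tag{8}$$
By (7) and (8), $\mathcal K$ is a bounded, open, convex, symmetric neighbourhood of $0$. Therefore $\tau$ is a norm, and it is invariant under sign changes.

**The boundary of $\mathcal K$.** Let $\Sigma=\overline{\mathcal K}\setminus\mathcal K$. By (6) and (7), $\Sigma\cap U=\{t\in U:\hat F(t)=1\}$. This is an analytic hypersurface with outer unit normal $m/|m|$. Its second fundamental form is the restriction of $H/|m|$ to the tangent space, and so is positive definite. By (8), the whole of $\Sigma$ is analytic with positive definite second fundamental form.

The outer normal map $\Sigma\to\mathbb S^{d-1}$ is thus an analytic local diffeomorphism. It is also a bijection. Indeed, the points with normal $u$ are the maximisers of $t\cdot u$ on $\overline{\mathcal K}$, and there is exactly one because $\Sigma$ contains no segment. Write $u\mapsto t(u)$ for the inverse map, which is an analytic diffeomorphism. Then
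$$\tau(x)=t(x/|x|)\cdot x\qquad(x\ne0). \tag{9}$$

**Proof of (ii).** By (9), $\tau$ is analytic away from $0$. The derivative of $t(\cdot)$ at $u$ takes values in $u^\perp$, so $\nabla\tau(x)=t(x/|x|)$. As $t(\cdot)$ is a diffeomorphism, the Hessian of $\tau$ at $x$ has kernel exactly $\mathbb Rx$. This Hessian is positive semidefinite because $\tau$ is convex.

On $\{\tau=1\}$ we have $x\cdot\nabla\tau(x)=1$. So this set is an analytic hypersurface, and the vector $x$ is not tangent to it at $x$. The Hessian of $\tau$ is therefore positive definite on each tangent space. This gives strict convexity and positive Gaussian curvature, and compactness gives the uniform lower bound. ∎

## 5. Proof of (i)

Put $\Psi(x)=(2\pi|x|)^{(d-1)/2}e^{\tau(x)}G(x)$.

**Lemma 5.** *Let $u\in\mathbb S^{d-1}$ be such that $t_*=t(u)$ lies in $U$. Put $m_*=m(t_*)$ and $H_*=H(t_*)$. Along any sequence of lattice points with $|x|\to\infty$ and $x/|x|\to u$,*
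$$\Psi(x)\longrightarrow\frac{\hat W(t_*)\,|m_*|^{(d-1)/2}}{\sqrt{(m_*\cdot H_*^{-1}m_*)\det H_*}}. \tag{10}$$

*Proof.* Fix a closed ball $Q\subset U$ centred at $t_*$. Positive constants $c,C$ depend only on $d$, $p$ and $Q$, and we may discard finitely many terms of the sequence. Write $t=t(x/|x|)$, $m=m(t)$ and $r=|x|/|m|$. By Section 4,
$$t\to t_*,\qquad \hat F(t)=1,\qquad \tau(x)=t\cdot x,\qquad x=rm,\qquad r\to\infty.$$
The term $R$ in (4) is negligible: for a small fixed $\varepsilon>0$,
$$e^{t\cdot x}R(x)\le e^{-\varepsilon|x|}\hat R(t+\varepsilon x/|x|)\le Ce^{-\varepsilon|x|}.$$

Since $\int_0^\infty e^{-s}s^j/j!\,ds=1$, equation (4) gives
$$G-R=\int_0^\infty P_s\,ds,\qquad\text{where } P_s=e^{-s}\sum_{j\ge0}\frac{s^j}{j!}\,W*F^{*j}.$$
We have $\hat P_s=\hat We^{s(\hat F-1)}$. So by Fourier inversion, for every $a\in Q$,
$$e^{a\cdot x}P_s(x)=\int_{[-\pi,\pi]^d}\hat W(a+i\theta)\,e^{s(\hat F(a+i\theta)-1)-i\theta\cdot x}\,\frac{d\theta}{(2\pi)^d}. \tag{11}$$
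In this integral $|\hat W(a+i\theta)|\le\hat W(a)\le C$, and
$$\hat F(a)-\operatorname{Re}\hat F(a+i\theta)=\sum_yF(y)e^{a\cdot y}\big(1-\cos(\theta\cdot y)\big)\ge c|\theta|^2, \tag{12}$$
as one sees by keeping only the terms $y=e_1,\dots,e_d$.

Substitute $s=r+v\sqrt r$. Let $g_x(v)=r^{d/2}e^{t\cdot x}P_s(x)$ for $v>-\sqrt r$, and let $g_x(v)=0$ otherwise. Then
$$\Psi(x)=(2\pi|m|)^{(d-1)/2}\int_{\mathbb R}g_x(v)\,dv+o(1). \tag{13}$$
We evaluate the limit by dominated convergence.

*Pointwise limit.* Fix $v$. In (11), take $a=t$ and $\theta=\xi/\sqrt r$. For fixed $\xi$, Taylor's formula shows that the exponent is
$$(r+v\sqrt r)\Big(\frac{i\,\xi\cdot m}{\sqrt r}-\frac{\xi\cdot H(t)\xi}{2r}+O(r^{-3/2})\Big)-i\sqrt r\,\xi\cdot m
\ \longrightarrow\ iv\,\xi\cdot m_*-\tfrac12\,\xi\cdot H_*\xi.$$
By (12), the integrand is bounded by $Ce^{-c|\xi|^2/2}$ as soon as $s\ge r/2$. Passing to the limit and computing the Gaussian integral, we get
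$$g_x(v)\longrightarrow\frac{\hat W(t_*)}{(2\pi)^{d/2}\sqrt{\det H_*}}\,\exp\Big(-\frac{v^2}2\,m_*\cdot H_*^{-1}m_*\Big). \tag{14}$$

*Domination.* Let $v>-\sqrt r$. In (11), take $a=t+\eta$ with $\eta=-\operatorname{sgn}(v)\,\mathbf 1/\sqrt r$. By (12),
$$g_x(v)\le C\Big(\frac r{1+s}\Big)^{d/2}\exp\big(s(\hat F(t+\eta)-1)-r\,\eta\cdot m\big).$$
Taylor's formula gives $\hat F(t+\eta)-1\le\eta\cdot m+C/r$, and (6) gives $\mathbf 1\cdot m\ge1$. So for large $r$, uniformly in $v$, the exponent is at most
$$(s-r)\,\eta\cdot m+\frac{Cs}r\ \le\ -|v|+C+\frac{C|v|}{\sqrt r}\ \le\ C-\frac{|v|}2.$$
Also $r/(1+s)\le2+4v^2$, because either $s\ge r/2$ or $r\le4v^2$. Hence
$$0\le g_x(v)\le C(1+v^2)^{d/2}e^{-|v|/2}.$$
This bound is integrable, so we may insert (14) into (13). Integrating over $v$ gives (10). ∎

**End of the proof.** The set $V=\{u\in\mathbb S^{d-1}:t(u)\in U\}$ is open. The map $t(\cdot)$ commutes with sign changes, so by (8) the images of $V$ under sign changes cover the sphere. Since $\Psi$ is invariant under sign changes, Lemma 5 shows that
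$$\Phi(u)=\lim_{|x|\to\infty,\ x/|x|\to u}\Psi(x)$$
exists for every $u\in\mathbb S^{d-1}$, and that $\Phi$ is invariant too. On $V$ it is given by (10), so it is positive and analytic there. By symmetry it is positive and analytic on the whole sphere.

Finally, every sequence with $|x|\to\infty$ has a subsequence along which $x/|x|$ converges, and along that subsequence $\Psi(x)/\Phi(x/|x|)\to1$. Hence $\Psi(x)/\Phi(x/|x|)\to1$ uniformly as $|x|\to\infty$. This is (i). ∎
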